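\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\ddc}{dd^c}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Supp}{\operatorname{Supp}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Zeros of Gaussian Entire Mappings]
{Zeros of Gaussian Entire Mappings and Perturbed Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend to all dimensions the theorem of Sodin and Tsirelson that the zeros
of the Gaussian entire function form a perturbed lattice. The common zeros of
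$n$ independent Gaussian entire functions on $\C^n$ are obtained from a lattice
by stationary displacements with tail $\exp(-cr^{2n})$, and their number in a
bounded set has an exponential moment. In $\C^2$ we obtain the tail
$\exp(-cr^6/\log^2r)$, in which the exponent $6$ is best possible.
\end{abstract}
\maketitle

\section{Introduction}

One way to measure how evenly a random point set is spread is to ask how far
its points must be moved in order to form a lattice. We study this question
for the zeros of the random mapping
$$F=(f_1,\ldots,f_n):\C^n\to\C^n,\qquad
f_i(z)=\sum_\alpha a_{i\alpha}\frac{z^\alpha}{\sqrt{\alpha!}}\;,$$
where the $a_{i\alpha}$ are independent standard complex Gaussian variables.
Let $N$ be the counting measure of the zeros of $F$. Its law is invariant
under translations, and its mean is the measure $\vol$, equal to
$n!\,\pi^{-n}$ times Lebesgue measure. Fix a lattice $\Lambda\subset\C^n$ with
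$\vol(\C^n/\Lambda)=1$. By a {\it displacement field} we mean a family
$(\xi_\lambda)_{\lambda\in\Lambda}$ of random vectors, whose law is invariant
under the shifts of $\Lambda$, such that
$\sum_\lambda\delta_{\lambda+\xi_\lambda}$ has the same law as $N$. Sodin and
Tsirelson \cite{ST} proved the following:

\medskip
{\it For $n=1$ there is a displacement field with
$\E\exp(c|\xi_0|^2)<\infty$ for some $c>0$.}
\medskip

For the related problem of transporting area to the zeros, Nazarov, Sodin and
Volberg \cite{NSV} later obtained the sharp tail exponent $4$. Both papers use
the fact that, in one variable, $N$ is the Riesz measure of the subharmonic
function $\log|F|$.

For $n\geq2$, $N$ is a Monge--Amp\`ere measure. The size of $F$ then gives no
bound on the number of its zeros; this is the failure of the transcendental
B\'ezout estimate found by Cornalba and Shiffman \cite{CS}. Variances of
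simultaneous zeros were computed by Shiffman and Zelditch \cite{SZ}, and
second-order information yields square integrable displacements for general
point processes \cite{LY}. Even the finiteness of all moments of the number of
zeros in a ball is recent, and is due to Ancona and Letendre \cite{AL} and to
Gass and Stecconi \cite{GS}. To our knowledge, no exponential moment has been
obtained for $n\geq 2$, either for this number or for the displacements.

Our first result is the Sodin--Tsirelson theorem in every dimension.

\begin{theorem}\label{th1}
For every $n$ there are a displacement field and a constant $c>0$ such that
$$\E\exp\left(c|\xi_0|^{2n}\right)<\infty\;.$$
\end{theorem}

The proof also gives a probabilistic substitute for the B\'ezout estimate.

\begin{theorem}\label{th2}
There are $c,C>0$, depending only on $n$, such that
$\E\exp(cN(X))\leq e^{Ck}$ whenever $X$ is a union of $k$ cubes of the unit
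grid.
\end{theorem}

No displacement field has a tail smaller than $\exp(-Cr^{2n+2})$; see
Section~\ref{s-examples}. In two variables we reach this exponent.

\begin{theorem}\label{th3}
For $n=2$ there is a displacement field such that
$$\Prob\{|\xi_0|>r\}\leq C\exp\left(-cr^6/\log^2r\right)\;,\qquad r\geq2\;.$$
\end{theorem}

\begin{cor}\label{cor1}
Let $n=2$ and let $B$ be the unit ball. For large $m$,
$$\exp(-Cm^{3/2}\log m)\leq\Prob\{N(B)\geq m\}\leq
\exp(-cm^{3/2}/\log^2m)\;.$$
\end{cor}

For Theorems \ref{th1} and \ref{th2} we truncate the potential of $N$ from
below. The resulting smooth measure obeys B\'ezout-type bounds, and it has the
same mass as $N$ on each bounded component of the set where $F$ is small. A
percolation argument controls these components. For Theorem~\ref{th3} we use
the proximity function of the First Main Theorem in higher codimension
\cite{GK}. As in \cite{RS}, it is estimated through plurisubharmonicity in the
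parameters, which here are the coefficients of $F$. The passage from
discrepancy bounds to a matching, by a variable length scale, Hall's theorem
and averaging over shifts, follows the scheme of \cite{ST}.

\section{Examples and open questions\label{s-examples}}

\noindent{\it Example 1.} Let $q$ be a polynomial with $m$ zeros in the unit
disk. The mapping $(z_2,\,z_2-\epsilon q(z_1))$ has $m$ zeros in the unit
ball, and it tends to $(z_2,z_2)$ as $\epsilon\to0$. Thus bounds on the
separate components, from above and below, do not limit the number of common
zeros. The zeros lie in a long thin set on which the whole mapping is small.

\medskip\noindent{\it Example 2.} Zrebiec \cite{Zr} showed that for large $r$
the function $f_1$ has no zeros in $\{|z|\leq r\}$ with probability at least
$\exp(-Cr^{2n+2})$. Hence every displacement field satisfies
$\Prob\{|\xi_0|>r\}\geq\exp(-Cr^{2n+2})$.

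\medskip\noindent{\it Example 3.} Let $k$ be large. Suppose that, for each
$i$, we have $|a_{i\alpha}|\geq1$ when $z^\alpha=z_i^k$, that
$|a_{i\alpha}|\leq k^{-k}$ for the other $\alpha$ with $|\alpha|\leq2k$, and
that $|a_{i\alpha}|\leq2^{|\alpha|}$ for $|\alpha|>2k$. This event has
probability at least $\exp(-Ck^{n+1}\log k)$. On the unit sphere the vector of
distinguished terms has norm at least $n^{-k/2}/\sqrt{k!}$, which exceeds the
sum of all other terms. By Rouch\'e's theorem $F$ has $k^n$ zeros in the unit
ball. This proves the lower bound in Corollary~\ref{cor1}.

\medskip For $n\geq3$ our bounds do not match these examples, and we leave the
following question open:

{\it Can the exponent $2n$ in Theorem~\ref{th1} be replaced by $2n+2$? Does
the number of zeros in the unit ball have tail $\exp(-m^{1+1/n+o(1)})$?}

\section{Notation and terminology\label{s-notation}}

We write $\ddc=\frac{i}{2\pi}\partial\bar\partial$ and $\omega=\ddc|z|^2$, so
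that $\vol=\omega^n$. The closed ball with center $x$ and radius $r$ is
$B(x,r)$, and $B_r=B(0,r)$. Positive constants, which may change from line to
line, are denoted by $c$ and $C$. Zeros are counted with multiplicity. For
Monge--Amp\`ere products, including those of potentials with isolated poles,
we refer to \cite{De}. Put
$$u=\log|F|^2-|z|^2\;,\qquad T=\ddc\log|F|^2=\omega+\ddc u\;.$$
Wherever the zeros of $F$ are isolated we have $T^n=N$.

The mapping $F_x(z)=F(x+z)\exp(-\langle z,x\rangle-|x|^2/2)$ has the same law
as $F$, and $u(x+z)=\log|F_x(z)|^2-|z|^2$. So $u$ is stationary. Cauchy's
estimates for $F_x$ give
\begin{equation}\label{cauchy}
e^{u(x)}+|\nabla e^{u/2}|^2(x)\leq C\int_{B(x,1)}e^u\,\omega^n\;,
\end{equation}
where $|\nabla e^{u/2}|$ is the local Lipschitz constant. We write
$f^*(z)=f(z)e^{-|z|^2/2}$. The variables $f_i^*(x)$ have variance $1$, and the
covariance of $f_i^*(x)$ and $f_i^*(y)$ has modulus $e^{-|x-y|^2/2}$.

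Fix a smooth convex function $\kappa_0$ with $\kappa_0(t)=t$ for $t\geq-1$ and
$\kappa_0(t)=-2$ for $t\leq-3$. Given a {\it depth} $h\geq1$, let
$\kappa(t)=\kappa_0(t+h)-h$ and
$$v=\kappa(u)\;,\qquad\Theta=\omega+\ddc v\;,\qquad\nu=\Theta^n\;,\qquad
\Omega=\{u<-h\}\;.$$
The function $v$ is smooth, $v\geq u$, and $|v|\leq h+2+u^+$. Moreover
$$\Theta=(1-\kappa'(u))\,\omega+\kappa'(u)\,T+\kappa''(u)\,du\wedge d^cu
\geq0\;.$$
The word {\it component} will always refer to a connected component of
$\Omega$.

\begin{lemma}\label{mass}
\begin{itemize}
\item[\rm i)] The measure $\nu$ is carried by $\Omega$, and $\nu(W)=N(W)$ for
every bounded component $W$.
\item[\rm ii)] Let $r,b\geq1$. If $h\leq br^2$, and $u\leq br^2$ on $B(x,2r)$,
then
$$\int_{B(x,r)}\Theta^j\wedge\omega^{n-j}\leq Cb^jr^{2n}\;,\qquad
0\leq j\leq n\;,$$
where $C$ depends only on $n$.
\end{itemize}
\end{lemma}

\begin{proof}
On $\{u>-h-1\}$ we have $\Theta=T$, and $T^n=0$ there. If $W$ is a bounded
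component, then $W\cap\{u\leq-h-1\}$ is compact. Hence $F$ has finitely many
zeros in $W$. The potentials $v+|z|^2$ and $\log|F|^2$ agree on $W$ outside
this compact set, so they have the same Monge--Amp\`ere mass on $W$ by Stokes'
theorem.

In (ii), $\Theta$ has the potential $v+|z-x|^2$, whose modulus is at most
$Cbr^2$ on $B(x,2r)$. Rescale the ball and apply the Chern--Levine--Nirenberg
inequality.
\end{proof}

\section{From discrepancy to matching\label{s-matching}}

\noindent{\it Definition:} A {\it discrepancy bound} is a family of
nonnegative random variables $D(x,r)$, $x\in\C^n$, $r\geq1$, which are
functions of $u$ commuting with translations and which almost surely have the
following properties.
\begin{itemize}
\item[i)] If $B(x,r)\subset B(x',r')$, then $r^2D(x,r)\leq r'^2D(x',r')$.
\item[ii)] Let $\phi:\C^n\to[0,1]$ be smooth with compact support, and let
$b\geq1$. Suppose that $\Supp d\phi$ is covered by finitely many balls
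$B(x_j,r_j)$, and that $r_j|\nabla\phi|+r_j^2|\nabla^2\phi|\leq b$ on
$B(x_j,2r_j)$. Then
$$|N(\phi)-\vol(\phi)|\leq Cb\sum_jD(x_j,r_j)\;,$$
where $C$ depends only on $n$.
\end{itemize}

\begin{proposition}\label{pr-match}
Let $g(r)$ be $r^{2n}$ or $r^6/\log^2r$, and let $D$ be a discrepancy bound.
Suppose that for every $\epsilon>0$ there is $c>0$ such that
$$\Prob\{D(0,r)>\epsilon r^{2n}\}\leq e^{-cg(r)}$$
for all large $r$. Then there is a displacement field with
$\Prob\{|\xi_0|>r\}\leq Ce^{-cg(r)}$ for $r\geq2$.
\end{proposition}

\begin{proof}
Let $\epsilon$ be small, to be fixed below in terms of $n$ and $\Lambda$. For
$\lambda\in\Lambda$ let $r_\lambda\geq1/\epsilon$ be the least power of $2$
such that $D(\lambda,r)\leq\epsilon r^{2n}$ for all powers of two
$r\geq r_\lambda$. Put
$$\rho(z)=\sup_{\lambda\in\Lambda}\left(r_\lambda-|z-\lambda|/100\right)\;.$$
Summing over $r$ and $\lambda$, we get
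$\Prob\{\rho(0)>t\}\leq Ce^{-cg(t)}$ for $t\geq2$. Thus $\rho$ is almost surely
finite, and it is Lipschitz with constant $1/100$. In the next three
paragraphs the constants do not depend on $\epsilon$.

Let $\lambda$ be a lattice point nearest to $z$. Then
$\rho(z)\geq r_\lambda/2\geq1/(2\epsilon)$, and
$B(z,\rho(z))\subset B(\lambda,r)$ for the power of two
$r\in[2\rho(z),4\rho(z))$. Therefore
\begin{equation}\label{good}
D(z,\rho(z))\leq C\epsilon\rho(z)^{2n}\qquad\mbox{for all }z\;.
\end{equation}

Choose a maximal family of disjoint balls $B(x_j,\rho_j/10)$, where
$\rho_j=\rho(x_j)$. The balls $B(x_j,\rho_j/2)$ cover $\C^n$, and the balls
$U_j=B(x_j,\rho_j)$ have bounded overlap. If $U_i$ meets $U_j$, then
\begin{equation}\label{near}
|x-y|\leq5\min(\rho(x),\rho(y))\qquad\mbox{for }x\in U_i,\ y\in U_j\;.
\end{equation}
Take a partition of unity $\{\chi_j\}$ with $\Supp\chi_j\subset U_j$, with
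$\chi_j\geq c$ on $B(x_j,\rho_j/2)$, and with
$|\nabla^k\chi_j|\leq C\rho_j^{-k}$ for $k=1,2$. For a finite set of indices
$I$, let $I^+$ be the set of $j$ such that $U_j$ meets some $U_i$, $i\in I$,
and write
$$\phi_I=\sum_{i\in I}\chi_i\;,\qquad
\Sigma=\sum_{j\in I^+\setminus I}\rho_j^{2n}\;.$$

If $\phi$ is $\phi_I$ or $\phi_{I^+}$, then $\Supp d\phi$ is covered by the
$U_j$ with $j\in I^+\setminus I$. So (\ref{good}) gives
$|N(\phi)-\vol(\phi)|\leq C\epsilon\Sigma$. The counting measure $L$ of
$\Lambda$ satisfies the same estimate: the mean value theorem on each cell of
$\Lambda$ bounds the difference by $C\sum_{I^+\setminus I}\rho_j^{2n-1}$. On
the other hand, $\vol(\phi_{I^+})-\vol(\phi_I)\geq c\Sigma$. We can thus fix
$\epsilon$ so that, for all $I$,
\begin{equation}\label{hall}
N(\phi_I)\leq L(\phi_{I^+})\;,\qquad L(\phi_I)\leq N(\phi_{I^+})\;.
\end{equation}

Join a zero $p$ to $\lambda\in\Lambda$ when $|p-\lambda|\leq5\rho(\lambda)$.
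This bipartite graph is locally finite, by the Lipschitz bound on $\rho$.
Given a finite set $X$ of vertices on one side, let $I$ consist of the $i$ such
that $U_i$ meets $X$. Then $\phi_I=1$ on $X$, and (\ref{near}), (\ref{hall})
show that $X$ has at least $\#X$ neighbors. By Hall's theorem there is a
perfect matching. Taking the first one in a lexicographic order makes the
choice measurable. We obtain random vectors $\xi_\lambda$ with
$$N=\sum_\lambda\delta_{\lambda+\xi_\lambda}\;,\qquad
|\xi_\lambda|\leq5\rho(\lambda)\;.$$

It remains to make the law invariant. Average the law of
$(\rho(\lambda),\xi_\lambda)_{\lambda\in\Lambda}$ over the shifts in larger and
larger boxes of $\Lambda$. The law of $\rho|_\Lambda$ is invariant, so these
averages are tight, and any limit is invariant. The Lipschitz bound on $\rho$
and the inequalities $|\xi_\lambda|\leq5\rho(\lambda)$ define a closed set, on
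which $\sum\delta_{\lambda+\xi_\lambda}$ is a continuous function for the
vague topology. This measure has the law of $N$ under each average, and hence
also in the limit.
\end{proof}

\section{The set where the mapping is small\label{s-small}}

In this section we prove Theorems \ref{th1} and \ref{th2}. A {\it cube} is a
closed cube of the unit grid in $\C^n$. A cube $Q$ is {\it bad} if $\Omega$
meets $\partial Q$. For a finite set $A$ of cubes, we let $|A|$ denote its
cardinality, and $\nu(A)$, $N(A)$ the masses of its union.

\begin{lemma}\label{peierls}
Given $p>0$, there are a depth $h$ and a constant $c_0>0$ such that, for every
finite set $A$ of cubes,
$$\Prob\{\mbox{all cubes of $A$ are bad}\}\leq p^{|A|}\;,\qquad
\E e^{c_0\nu(A)}\leq2^{|A|}\;.$$
\end{lemma}

\begin{proof}
Let $Y_Q$ be the integral of $e^u\omega^n$ over the ball of radius $2n+1$
concentric with $Q$. The sum $\sum_{Q\in A}Y_Q$ is a positive Hermitian form in
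the $a_{i\alpha}$. Its trace is its mean, which is $C|A|$. Its norm is bounded
independently of $A$, because the balls have bounded overlap and the monomials
$z^\alpha/\sqrt{\alpha!}$ are orthogonal, with equal norms, in
$L^2(e^{-|z|^2}\omega^n)$. Diagonalizing the form, we get
\begin{equation}\label{quadratic}
\E\exp\Big(c\sum_{Q\in A}Y_Q\Big)\leq e^{C|A|}\;.
\end{equation}
By Lemma~\ref{mass}(ii) and (\ref{cauchy}),
$$\nu(Q)\leq C(h+\log(1+Y_Q))^n\leq C_h(1+Y_Q)\;.$$
So for any $h$ the second assertion follows from (\ref{quadratic}) and Jensen's
inequality, if $c_0$ is small enough.

For the first assertion we may assume $A\neq\emptyset$. By (\ref{quadratic}) we
can choose $K\geq1$, independent of $A$ and $h$, such that with probability at
least $1-\frac12p^{|A|}$ we have $Y_Q\leq K$ for at least half of the cubes of
$A$. Choose $s$ so large that $\sum_{y\neq x}e^{-|x-y|^2/2}\leq\frac12$ for
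every point $x$ of every $s$-separated set. Put $\eta=e^{-h/2}$. On each
$\partial Q$ fix an $\eta$-net with at most $C\eta^{1-2n}$ points.

Suppose that all cubes of $A$ are bad and that at least half of them have
$Y_Q\leq K$. Among the latter we can select $k=\lceil|A|/C\rceil$ cubes at
mutual distances at least $s$. By (\ref{cauchy}), each of them has a net point
$x_Q$ with $e^{u(x_Q)/2}\leq C\sqrt K\eta$. For fixed points $x_Q$, the
covariance matrix of the vector $(f_i^*(x_Q))_Q$ is at least one half of the
identity, so the density of this vector is at most $(2/\pi)^k$. The $f_i$ are
independent. Hence the $k$ inequalities hold together with probability at most
$(CK^n\eta^{2n})^k$. Summing over the choices of cubes and of net points gives
the bound $2^{|A|}(CK^n\eta)^k$. This is at most $\frac12p^{|A|}$ if $h$ is
large enough in terms of $p$ and $n$.
\end{proof}

Two cubes are adjacent if they meet. There is $C_0\geq1$ such that at most
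$C_0^k$ connected sets of $k$ cubes contain a given cube. For the rest of this
section we fix $p$ with
\begin{equation}\label{p}
4C_0\sqrt{2p}\leq1/2\;,
\end{equation}
and we take $h$ and $c_0$ from Lemma~\ref{peierls}.

If a component meets two cubes, then every cube that it meets is bad. An
unbounded component would therefore give arbitrarily large connected sets of
bad cubes containing some fixed cube. Since $C_0p<1$, all components are
almost surely bounded.

\medskip\noindent{\it Proof of Theorem~\ref{th2}:}
Let $A$ be a nonempty finite set of cubes. Form $A'$ by adding to $A$ all cubes
that meet a component meeting a cube of $A$. By Lemma~\ref{mass}(i),
$N(A)\leq\nu(A')$. The cubes of $A'\setminus A$ are bad, and each connected
piece of $A'$ contains a cube of $A$. In particular $A'$ is almost surely
finite.

Assign each piece to one cube of $A$ that it contains. If
$|A'\setminus A|=k$, there are at most $4^{|A|+k}$ possible lists of sizes, and
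so at most $(4C_0)^{|A|+k}$ possibilities for $A'$. By the Cauchy--Schwarz
inequality, Lemma~\ref{peierls} and (\ref{p}),
$$\E e^{c_0N(A)/2}\leq\sum_{k\geq0}(4C_0)^{|A|+k}p^{k/2}2^{(|A|+k)/2}
\leq2(4\sqrt2\,C_0)^{|A|}\;.$$
\qed

\medskip\noindent{\it Proof of Theorem~\ref{th1}:}
We define
\begin{eqnarray*}
D(x,r)&=&\frac1{r^2}\int_{B(x,r)}|v|\sum_{j=0}^{n-1}\Theta^j\wedge\omega^{n-j}\\
&&+\sum_{W\cap B(x,r)\neq\emptyset}N(W)\min\Big(1,\frac{\diam W}r\Big)\;,
\end{eqnarray*}
where $W$ runs over components. Let us check that this is a discrepancy bound.
Property (i) is clear. For (ii), Stokes' theorem gives
$$\nu(\phi)-\vol(\phi)=\int v\,\ddc\phi\wedge
\sum_{j=0}^{n-1}\Theta^j\wedge\omega^{n-1-j}\;,$$
which is controlled by the first term of $D$. By Lemma~\ref{mass}(i),
$$|N(\phi)-\nu(\phi)|\leq\sum_WN(W)\operatorname{osc}_W\phi\;.$$
If $\phi$ is not constant on $W$, then $W$ meets one of the balls
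$B(x_j,r_j)$. Either $\diam W>r_j$ or $W\subset B(x_j,2r_j)$. In both cases the
oscillation is at most $b\min(1,\diam W/r_j)$, and (ii) follows.

Now fix $\delta\in(0,1)$ and let $r$ be large. By (\ref{cauchy}) and
(\ref{quadratic}), we have $u\leq\delta r^2$ on $B_{4r}$ outside an event of
probability $Cr^{2n}\exp(-ce^{\delta r^2})$. In that case
Lemma~\ref{mass}(ii) bounds the first term of $D(0,r)$ by $C\delta r^{2n}$. It
also shows that the components of diameter at most $\sqrt r$ contribute at
most $r^{-1/2}\nu(B_{2r})\leq Cr^{2n-1/2}$.

Let $A$ be the set of cubes that meet one of the remaining components in the
sum. These components contribute at most $\nu(A)$. All cubes of $A$ are bad.
Each connected piece of $A$ has at least $c\sqrt r$ cubes, one of which meets
$B_r$. So the number of possible sets $A$ with $|A|=k$ is at most
$$2^k\,(Cr^{2n})^{k/(c\sqrt r)}\,C_0^k\leq(4C_0)^k\;.$$
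By the Cauchy--Schwarz and Markov inequalities, Lemma~\ref{peierls} and
(\ref{p}),
$$\Prob\{\nu(A)>\delta r^{2n}\}\leq\sum_{k\geq1}(4C_0)^kp^{k/2}
\left(2^ke^{-c_0\delta r^{2n}}\right)^{1/2}\leq e^{-c_0\delta r^{2n}/2}\;.$$
Since $\delta$ is arbitrary, Proposition~\ref{pr-match} applies with
$g(r)=r^{2n}$. \qed

\section{The resultant of three random polynomials\label{s-resultant}}

From now on $n=2$. Let $d$ be a large integer, and let $P_1,P_2,P_3$ be the
Taylor polynomials of degree $d$ of $f_1,f_2$ and of a third independent copy
$f_3$. We denote by $a$ the vector of their Gaussian coefficients
$a_{i\alpha}$. The function
$$K_d(z)=\sum_{|\alpha|\leq d}\frac{|z^\alpha|^2}{\alpha!}
=\sum_{j\leq d}\frac{|z|^{2j}}{j!}$$
defines a smooth metric on ${\mathcal O}(d)$ over $\PP^2$. Its curvature
$\beta=\ddc\log K_d$ is nonnegative, and $\int\beta^2=d^2$. Let
$Z_i\subset\PP^2$ be the curve defined by $P_i$, and put
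$u_i=\log(|P_i|^2/K_d)$. Then $u_i\leq\log|a|^2$ and $\beta+\ddc u_i=[Z_i]$. We
consider the integrals over $\PP^2$
$$I_1=\int u_1\beta^2\;,\qquad I_2=\int u_2[Z_1]\wedge\beta\;,\qquad
I_3=\int u_3[Z_1]\wedge[Z_2]\;.$$

\begin{proposition}\label{pr-res}
There are $c,C>0$ such that, for large $d$,
$$\Prob\{I_1+I_2+I_3<-Cd^2\log d\}\leq e^{-cd^2}\;.$$
\end{proposition}

We need a comparison of negative moments. It rests on the following theorem of
Berndtsson \cite{Be}. Let $B$ be a ball centered at the origin of $\C^m$, and
let $\psi(t,a)$ be plurisubharmonic on $\C\times B$ with
$\psi(t,e^{i\theta}a)=\psi(t,a)$. Then $-\log\int_Be^{-\psi(t,a)}da$ is
subharmonic in $t$.

\begin{lemma}\label{degenerate}
Let $R$ be a homogeneous polynomial in a standard complex Gaussian vector $a$,
and let $R_0$ be the term of $R$ at a vertex of its Newton polytope. Then
$\E|R|^{-2s}\leq\E|R_0|^{-2s}$ for all $s>0$.
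\end{lemma}

\begin{proof}
Choose integer weights $w$ for which $R_0$ is the only term of highest weight,
and let $\ell$ be that weight. Then $R_t(a)=t^\ell R(t^{-w}a)$ is a polynomial
in $(t,a)$, homogeneous in $a$. It equals $R$ at $t=1$ and $R_0$ at $t=0$.
Apply Berndtsson's theorem to $\psi=s\log(|R_t|^2+\epsilon)+|a|^2$. The
resulting subharmonic function depends only on $|t|$, as one sees by rotating
the coordinates of $a$. So its value at $1$ is at least its value at $0$. Let
$B$ increase to the whole space and let $\epsilon\to0$.
\end{proof}

\noindent{\it Proof of Proposition~\ref{pr-res}:}
Let $\sigma_\alpha=(\alpha!)^{-1/2}$ and $R(a)=\Res(P_1,P_2,P_3)$. The resultant
is a homogeneous polynomial of degree $3d^2$ in the variables
$c_{i\alpha}=\sigma_\alpha a_{i\alpha}$, with integer coefficients. We use two
further facts about it.
\begin{itemize}
\item[a)] The sum of the moduli of its coefficients is at most
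$\exp(Cd^2\log d)$. This follows from the height bound of \cite{So}.
\item[b)] Generic weights $w_{i\alpha}$ induce a mixed subdivision of the sum of
the three Newton triangles, with cells $\Delta_1+\Delta_2+\Delta_3$. Here the
$\Delta_i$ are spanned by the maximizers of $w_{i\alpha}+\ell(\alpha)$, for a
common linear function $\ell$. The exponent of $c_{i\alpha}$ in the term of
highest weight is the total area of the cells in which $\Delta_i=\{\alpha\}$ and
the other two summands are segments \cite[Theorem~2.1]{St}.
\end{itemize}

Consider first the weights $w_{i\alpha}=\log\sigma_\alpha$. The function
$\log\sigma_\alpha+\ell(\alpha)$ is the sum of a strictly concave function of
$\alpha_1$ and one of $\alpha_2$. We claim that two of its maximizers
$\alpha,\alpha'$ on $\{|\alpha|\leq d\}$ differ by at most $1$ in each
coordinate. Suppose for instance that $\alpha_1'\geq\alpha_1+2$. Take
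$\tau=(1,0)$ if $|\alpha|<d$. If $|\alpha|=d$, then $\alpha_2'\leq\alpha_2-2$, and
we take $\tau=(1,-1)$. In both cases $\alpha+\tau$ and $\alpha'-\tau$ are
admissible, and the sum of the values at these points is larger. This is a
contradiction.

Now apply (b) to a small generic perturbation of these weights. The new
subdivision refines the old one. So a cell with $\Delta_i=\{\alpha\}$ lies in
the square of side $4$ centered at $3\alpha$, and all exponents in the term of
highest weight are at most $16$. If the perturbation is small enough, the
exponent vector $e$ of this term maximizes
$\prod\sigma_\alpha^{e_{i\alpha}}$ among all terms of the resultant. Write this
term as $R_0=Ma^e$. Since its coefficient in the variables $c_{i\alpha}$ is a
nonzero integer, (a) gives $|R|\leq e^{Cd^2\log d}|M|\,|a|^{3d^2}$. Hence
\begin{equation}\label{mean}
\E\log|R|^2\leq\log|M|^2+Cd^2\log d\;.
\end{equation}
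A standard complex Gaussian variable $\zeta$ has
$\E|\zeta|^{-2t}=\Gamma(1-t)\leq\sqrt\pi$ for $0\leq t\leq\frac12$. So
Lemma~\ref{degenerate} with $s=1/32$ gives
\begin{equation}\label{negative}
\E|R/M|^{-1/16}\leq e^{Cd^2}\;.
\end{equation}

Finally, for generic $a$ the sum $I=I_1+I_2+I_3$ is symmetric in $P_1,P_2,P_3$.
Indeed, integration by parts on $\PP^2$ exchanges $P_1$ and $P_2$, and
integration by parts on $Z_1$ exchanges $P_2$ and $P_3$. By Poisson's product
formula, $\log|R|^2-I$ does not depend on $P_3$. By symmetry it is a constant.
At each point the $u_i$ are independent and have the law of $\log|\zeta|^2$,
so $\E I=3d^2\,\E\log|\zeta|^2$. Thus (\ref{mean}) gives
$$I\geq\log|R/M|^2-Cd^2\log d\;,$$
and the proposition follows from (\ref{negative}) and Markov's inequality. \qed

\section{The proximity function in two variables\label{s-proximity}}

In this section we prove Theorem~\ref{th3} and Corollary~\ref{cor1}. We define
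the {\it proximity function}
$$m(x,r)=\int_{B(x,r)}|u|\,(T+\omega)\wedge\omega\;.$$
Since $\ddc\big(u(T+\omega)\big)=N-\omega^2$, the family $r^{-2}m(x,r)$ is a
discrepancy bound.

\begin{proposition}\label{pr-prox}
For every $\epsilon>0$ there is $c>0$ such that, for large $r$,
$$\Prob\{m(0,r)>\epsilon r^6\}\leq\exp(-cr^6/\log^2r)\;.$$
\end{proposition}

We fix a small $\delta>0$ and use the notation of Sections \ref{s-notation} and
\ref{s-resultant} with
$$h=d=\big\lfloor\delta r^3/\sqrt{\log r}\big\rfloor\;.$$
Below, $r$ is large in terms of $\delta$, so that $d\geq r^{5/2}$. The constants
in the estimates involving $d$ do not depend on $\delta$.

Let ${\mathcal E}$ be the event that $|a|^2\leq d^3$, and that
$|a_{i\alpha}|\leq e^{|\alpha|}$ whenever $|\alpha|>d$. Its complement has
probability at most $e^{-cd^3}$. Write $P=(P_1,P_2)$. On ${\mathcal E}$,
Stirling's formula and Cauchy's estimates give
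\begin{equation}\label{tail}
\|F-P\|_{C^2(B_{5r})}+\|e^{|z|^2}-K_d\|_{C^2(B_{5r})}\leq e^{-cd\log d}\;.
\end{equation}
In particular $e^u\leq2d^3$ on $B_{5r}$. By (\ref{cauchy}), the function
$e^{u/2}$ is then Lipschitz on $B_{2r}$ with constant $d^2$.

\begin{lemma}\label{short}
The probability that ${\mathcal E}$ holds and that some component of diameter
greater than $1$ meets $B_r$ is at most $\exp(-cd^2/\log d)$.
\end{lemma}

\begin{proof}
Put $\eta=e^{-d/2}$ and $k=\lfloor\theta d/\log d\rfloor$, where $\theta>0$ is a
small constant. Such a component contains a path which starts at some
$x\in B_r$, stays in $B(x,1/2)$, and reaches the boundary of that ball. One of
the four real coordinates changes by at least $1/4$ along the path. So the path
meets $k$ consecutive hyperplanes on which this coordinate belongs to
$(4k)^{-1}\Z$.

On each such hyperplane fix an $\eta d^{-2}$-net of its intersection with
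$B_{2r}$, having at most $d^C\eta^{-3}$ points. We obtain net points
$x_1,\ldots,x_k$, one on each hyperplane, which lie in a ball of radius $1$ and
satisfy $e^{u(x_j)/2}\leq2\eta$.

Fix such points, and let $G$ be the covariance matrix of $(f_1^*(x_j))_j$. A
translation does not change $\det G$, so in estimating it we may assume that
$|x_j|\leq1$. In one of the complex coordinates the points are
$1/(4k)$-separated. The Lagrange polynomials $\ell_j$ in that coordinate have
norm at most $(8k)^k\sqrt{k!}$ in the Hilbert space with orthonormal basis
$z^\alpha/\sqrt{\alpha!}$. The conditional variance of $f_1(x_j)$, given the
other values, is at least $\|\ell_j\|^{-2}$. Hence
$\det G\geq\exp(-Ck^2\log k)$.

Since $f_1$ and $f_2$ are independent, the $k$ inequalities hold with
probability at most $(2\eta)^{4k}(\det G)^{-2}$. Summing over the hyperplanes
and the net points gives the bound
$$Crk\left(d^C\eta\,e^{Ck\log k}\right)^k\;.$$
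For small $\theta$ this is at most $e^{-kd/4}$.
\end{proof}

\noindent{\it Proof of Proposition~\ref{pr-prox}:}
By Proposition~\ref{pr-res} and Lemma~\ref{short}, the following hold outside
an event of probability $\exp(-cd^2/\log d)$: the event ${\mathcal E}$ occurs,
$I_1+I_2+I_3\geq-Cd^2\log d$, and all components meeting $B_r$ have diameter at
most $1$. We show that in this case
\begin{equation}\label{goal}
m(0,r)\leq Cd^2\log d\;.
\end{equation}
The right side is at most $C\delta^2r^6$, so this proves the proposition.

We first replace $u$ by $v$. Let $W$ be a component meeting $B_r$, and let
$x\in W$. On $W$ the current $S=(u-v)(T+\Theta)$ has compact support, and
$\ddc S=N-\nu$. Thus
$$-\int_WS\wedge\omega=\int_W|z-x|^2\,(d\nu-dN)\leq\nu(W)\;.$$
We also have
$$u(T+\omega)-v(\Theta+\omega)-S=v\,\ddc(u-v)-(u-v)\,\ddc v\;,$$
and the right side has integral zero against $\omega$ on $W$. Both $u$ and $v$
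are negative on $W$. Therefore
$$\int_W|u|(T+\omega)\wedge\omega\leq
\int_W|v|(\Theta+\omega)\wedge\omega+\nu(W)\;.$$
Outside $\Omega$ the two integrands agree. Lemma~\ref{mass}(ii) with
$b=d/r^2$ gives $\nu(B_{r+1})\leq Cd^2$, and hence
\begin{equation}\label{step1}
m(0,r)\leq\int_{B_{r+1}}|v|(\Theta+\omega)\wedge\omega+Cd^2\;.
\end{equation}

Next we replace $F$ by $P$. The function $\hat v=\kappa(\log(|P|^2/K_d))$ is
smooth on $\PP^2$, and $\hat\Theta=\beta+\ddc\hat v\geq0$ by the computation in
Section~\ref{s-notation}. The first three derivatives of
$t\mapsto\kappa(\log t)$ are bounded by $e^{Cd}$. So are the
$C^2(B_{2r})$ norms of $F$, $P$, $K_d$ and $1/K_d$. It follows from
(\ref{tail}) that $v-\hat v$, $\Theta-\hat\Theta$ and $\omega-\beta$ are bounded
by $e^{Cd-cd\log d}$ on $B_{2r}$, while $v$ and $\Theta$ are bounded by
$e^{Cd}$. Thus
\begin{equation}\label{step2}
\int_{B_{r+1}}|v|(\Theta+\omega)\wedge\omega\leq
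1+\int_{\PP^2}|\hat v|(\hat\Theta+\beta)\wedge\beta\;.
\end{equation}

Finally, for $\beta$-plurisubharmonic functions on $\PP^2$ write
$$J(\phi,\psi)=\int\phi\,\beta^2+\int\psi\,(\beta+\ddc\phi)\wedge\beta\;.$$
This expression increases with $\psi$, and it is symmetric when one of the two
functions is smooth. Since $u_1\leq\hat v$ and $u_2\leq\hat v$,
$$I_1+I_2=J(u_1,u_2)\leq J(u_1,\hat v)=J(\hat v,u_1)\leq J(\hat v,\hat v)
=\int\hat v(\hat\Theta+\beta)\wedge\beta\;.$$
On ${\mathcal E}$ we have $I_3\leq3d^2\log d$, so the last integral is at least
$-Cd^2\log d$. Also $\hat v\leq3\log d$, and the measure
$(\hat\Theta+\beta)\wedge\beta$ has mass $2d^2$. Hence the integral on the right
of (\ref{step2}) is at most $Cd^2\log d$. Together with (\ref{step1}), this
proves (\ref{goal}). \qed

\medskip
Theorem~\ref{th3} now follows from Propositions \ref{pr-match} and
\ref{pr-prox}. For the upper bound in Corollary~\ref{cor1}, take a cut-off
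function at scale $r$ which equals $1$ on $B_{r/2}$ and is supported in $B_r$.
For $r\geq2$ it gives
$$N(B_1)\leq Cr^4+Cr^{-2}m(0,r)\;.$$
So $N(B_1)\leq Cr^4$ outside an event of probability $\exp(-cr^6/\log^2r)$, and
it suffices to let $r^4$ be a small multiple of the given number of zeros. \qed

\end{document}
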